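\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\e}{\varepsilon}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\Findim}{Findim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\begin{document}

\title[Finitistic dimensions of monomial algebras]
{The Finitistic Dimensions of a Monomial Algebra are not Computable}
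\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 16E10; Secondary: 16G20, 03D35}

\begin{abstract}
The little and big finitistic dimensions of a finite-dimensional monomial
algebra have long been computable up to an error of one. We prove that no
algorithm removes this error, over any field. To each finitely presented ring
$S$ we attach a monomial algebra with three simple modules. Its big finitistic
dimension detects whether $S\tensor k$ is nonzero, and its little finitistic
dimension detects whether $S\tensor k$ has a nonzero finite-dimensional module.
It also follows that equality of the two dimensions is undecidable, and that
both can depend on the characteristic of the field $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $k$, with radical $J$. The
\emph{little finitistic dimension} $\findim A$ is the supremum of the finite
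projective dimensions of finitely generated right $A$-modules. The \emph{big
finitistic dimension} $\Findim A$ is the same supremum over all right modules.
The two questions publicized by Bass \cite{Bass}, whether these numbers agree
and whether the first is finite, both have negative answers. The first was
answered by Huisgen-Zimmermann \cite{Domino}, and the second in the recent
preprint \cite{OAI}.

Much more can be said when $A$ is a monomial algebra, that is, a path algebra
modulo an ideal generated by paths. Green, Kirkman and Kuzmanovich \cite{GKK}
proved that the finitistic dimension is then finite, and Igusa and Zacharia
\cite{IZ} gave a second proof. Huisgen-Zimmermann \cite{Predict,Domino} came
within one of the exact value. Let $s$ be the largest finite projective
dimension of a right ideal generated by a nonzero path of positive length, with
$s=-1$ if there is none. This number is easy to compute, does not depend on
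$k$, and satisfies
\[
s+1\ \le\ \findim A\ \le\ \Findim A\ \le\ s+2 .
\]
See \cite{Tale,HH} for accounts of these results.

What remains is to decide between $s+1$ and $s+2$. Exact procedures have been
given for string algebras \cite{HS} and recently for special biserial algebras
\cite{Sardar}. To our knowledge the problem has remained open for general
monomial algebras, as has the question of whether the answer depends only on the
quiver and the relations. (It was shown in \cite{Field} that the field can
affect whether $\findim A$ is attained on a cyclic module.) This paper settles
both problems, for both dimensions.

Our tool is the \emph{CPS graph} $\Gamma(A)$ of Conner, Kirkman, Kuzmanovich and
Moore \cite{CKKM}. They use walks in this finite graph to index a minimal
resolution, and reduce finiteness properties of the Yoneda algebra to finitely
many conditions governed by its circuits. We apply the same idea to the
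projective dimension of an arbitrary module. Each vertex that can be reached
from a circuit imposes one linear condition on the modules of finite projective
dimension. By designing the graph, we make these conditions express any finite
system of noncommutative polynomial equations.

\begin{thm}[Theorem \ref{universal}]
\label{intro1}
From a finite presentation of a ring $S$ one can effectively construct a quiver
with three vertices and a set of paths of lengths $2$ and $3$ with the following
property. For every field $k$, the resulting monomial $k$-algebra $A$ has
$J^4=0$, and
\begin{align*}
\Findim A&=\begin{cases}2&\text{if } S\tensor_\Z k\neq0,\\
1&\text{otherwise,}\end{cases}\\
\findim A&=\begin{cases}2&\text{if } S\tensor_\Z k\text{ has a nonzero
finite-dimensional module,}\\ 1&\text{otherwise.}\end{cases}
\end{align*}
\end{thm}

Combining this with the theorems of Adian--Rabin and Bridson--Wilton on finitely
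presented groups gives the result in the title.

\begin{thm}[Theorem \ref{undecidable}]
\label{intro2}
Fix any field $k$. For each of the following questions, there is no algorithm
which answers it from the quiver and relations of a monomial $k$-algebra $A$.
\begin{enumerate}
\item Is $\Findim A=2$?
\item Is $\findim A=2$?
\item Is $\findim A=\Findim A$?
\end{enumerate}
This holds even for algebras with three simple modules, relations of length at
most $3$, $J^4=0$, and both finitistic dimensions in $\{1,2\}$.
\end{thm}

Other choices of $S$ settle the question about the ground field.

\begin{thm}[Examples \ref{exChar} and \ref{exWeyl}]
\label{intro3}
For a fixed quiver with monomial relations, both finitistic dimensions can
depend on the characteristic of $k$. There is such a quiver with relations for
which $\findim A=\Findim A$ if and only if $k$ has positive characteristic.
\end{thm}

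Theorem \ref{intro2} is sharp in three respects. If the relations have length
$2$, or if $J^3=0$, then the two dimensions are equal, computable and
independent of $k$; see Section \ref{decidable}. Also, the values $1$ and $2$
cannot be lowered, because either dimension is zero exactly when every simple
left module embeds in $A$ \cite{Bass}. We do not know whether two simple modules
would suffice.

The encoding of ring equations by subspaces in Section \ref{rings} is the
classical one of von Staudt and von Neumann. It has been used to prove
undecidability for modular lattices \cite{Hut,Lip} and for matroid
representations \cite{KY}. The difficulty in our setting is that any condition
enforced by finite projective dimension must also hold in every projective
module, so the equations cannot be imposed directly. We impose them only up to
an injective endomorphism, and then pass to a direct limit. The closest
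precedent for this self-reproducing behavior is the ``domino effect'' of
\cite{Domino}.

\section{The CPS graph and projective dimension}
\label{graph}

In this section we recall the CPS graph and use it to test whether a module has
finite projective dimension. The graph was defined for connected graded algebras
in \cite{CKKM}, building on work of Phan and of Cassidy and Shelton. We need it
for quivers, where the underlying resolution goes back to \cite{GHZ}.

Let $Q$ be a finite quiver. We compose paths from left to right, write $o(u)$
for the initial vertex of a path $u$, and write $e_i$ for the idempotent at a
vertex $i$. By a \emph{monomial algebra} we mean a finite-dimensional algebra
$A=kQ/I$, where $I$ is generated by paths of length at least $2$. A path is
\emph{nonzero} if it is not in $I$. The nonzero paths form a basis of $A$.
Modules are right modules unless stated otherwise, and need not be finitely
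generated.

\begin{const}[CPS graph]
\label{CPS}
For a nonzero path $u$ of positive length, let $\A_u$ be the set of nonzero
paths $w$ ending at $o(u)$ such that $wu\in I$, while $w'u\notin I$ for every
proper terminal subpath $w'$ of $w$. The vertex set of $\Gamma(A)$ is the
smallest set of paths which contains the arrows and contains $\A_u$ whenever it
contains $u$. There is an edge $u\to w$ for each $w\in\A_u$.
\end{const}

A walk $u_0\to\cdots\to u_n$ has \emph{length} $n$, and is \emph{anchored} if
$u_0$ is an arrow. We call a vertex \emph{recurrent} if some walk leads to it
from a vertex on a circuit. The graph is finite, and each vertex is the end of an
anchored walk. So each recurrent vertex is the end of arbitrarily long anchored
walks, and every sufficiently long walk ends at a recurrent vertex.

A path ends with at most one element of $\A_u$. Hence right multiplication by
$u$ gives an exact sequence of left modules
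\begin{equation}
\label{syz}
0\longrightarrow\bigoplus_{w\in\A_u}Aw\longrightarrow Ae_{o(u)}
\longrightarrow Au\longrightarrow0 .
\end{equation}
For a module $M$ we put
\[
C_u(M)=Me_{o(u)}\Big/\sum_{w\in\A_u}Mw,\qquad
T_u(M)=\ker\Big(\bigoplus_{w\in\A_u}C_w(M)\longrightarrow Me_{o(u)}\Big),
\]
where the map on $C_w(M)$ is induced by multiplication by $w$. By \eqref{syz},
$C_u(M)\cong M\tensor_AAu$ and $T_u(M)\cong\Tor_1^A(M,Au)$. We write $C_u$ and
$T_u$ when $M$ is understood.

\begin{prop}
\label{test}
Let $A$ be a monomial algebra, $M$ an $A$-module, and $n\ge0$.
\begin{enumerate}
\item $\pd M\le n+1$ if and only if $T_u(M)=0$ whenever $u$ is the end of an
anchored walk of length $n$.
\item $\pd M<\infty$ if and only if $T_u(M)=0$ for every recurrent vertex $u$.
\end{enumerate}
\end{prop}

\begin{proof}
The left module $J$ is the direct sum of the modules $A\alpha$, where $\alpha$
runs over the arrows. By \eqref{syz} and induction, the $(n+1)$st syzygy of the
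left module $A/J$ is the direct sum of the modules $Au_n$ over all anchored walks
$u_0\to\cdots\to u_n$. Thus $\Tor_{n+2}^A(M,A/J)$ is the direct sum of the
spaces $T_{u_n}(M)$ over these walks. As $J$ is nilpotent, $M$ has a minimal
projective resolution, so $\pd M\le n+1$ exactly when this Tor group vanishes.
This proves (1), and (2) follows from the remarks on recurrent vertices above.
\end{proof}

\section{Configurations of subspaces}
\label{configurations}

We now build monomial algebras whose modules of finite projective dimension
solve a prescribed problem in linear algebra. Fix two letters $a$ and $b$. If
$\ell$ is one of them, $\ell'$ denotes the other.

\begin{defn}
\label{system}
Let $P$ be a finite set. A \emph{configuration} is a $k$-vector space $X$
together with subspaces $X_p$ and linear maps $f_p^a,f_p^b:X_p\to X$ for
$p\in P$. A \emph{rule} is a condition of one of the following three kinds,
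where $p,q,r\in P$, $p\ne q$ and $\ell\in\{a,b\}$.
\begin{itemize}
\item The \emph{disjointness rule} $(p,q)$: \ $X_p\cap X_q=0$.
\item The \emph{injectivity rule} $(\ell;p,q)$: \ $f_p^\ell-f_q^\ell$ is
injective on $X_p\cap X_q$.
\item The \emph{containment rule} $(\ell;p,q;r)$: \ $f_p^\ell-f_q^\ell$ maps
$X_p\cap X_q$ into $X_r$.
\end{itemize}
A \emph{system} $\Sigma$ consists of $P$ and a set of rules, at least one of
which is a containment rule. A \emph{model} of $\Sigma$ is a configuration
satisfying the rules. A model is \emph{nontrivial} if $X_p\cap X_q\neq0$ for
some containment rule $(\ell;p,q;r)$ of $\Sigma$.
\end{defn}

\begin{const}
\label{algebra}
Given a system $\Sigma$, let $\F$ consist of the following subsets of
$P\sqcup\{a,b\}$: the set $\{p,a,b\}$ for each $p\in P$, the set $\{p,q,a,b\}$
for each disjointness rule $(p,q)$, and the set $\{p,q,\ell'\}$ for each
injectivity rule $(\ell;p,q)$. Let $Q$ be the quiver
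\medskip
\[
\xymatrix@C=55pt{
1\ar[r]^{p} & 2\ar@(ul,ur)[]^{a,\,b}\ar[r]^{c_\rho,\ d_F}
& 3\ar@(ul,ur)[]^{\e}
}
\]
with three loops $a,b,\e$, an arrow $p$ for each $p\in P$, an arrow $c_\rho$ for
each containment rule $\rho$, and an arrow $d_F$ for each $F\in\F$. Let
$A(\Sigma)$ be the quotient of $kQ$ by the paths
\[
\begin{array}{ll}
a^2,\quad ab,\quad ba,\quad b^2,\quad \e^2, &\\[2pt]
\alpha d_F,\quad d_F\e & \text{for } F\in\F \text{ and }\alpha\in F,\\[2pt]
pc_\rho,\quad qc_\rho,\quad \ell'c_\rho,\quad r\ell c_\rho,\quad \ell c_\rho\e
\quad & \text{for each containment rule }\rho=(\ell;p,q;r).
\end{array}
\]
\end{const}

Whenever a containment rule $\rho$ is under discussion, $\ell,p,q,r$ denote its
entries.

\begin{ex}
\label{small}
Let $P=\{+,-,p,q\}$ and write $D=X_+\cap X_-$. Let $\Sigma_0$ require that
$X_p\cap X_q=0$, that $f_+^a-f_-^a$ map $D$ injectively into $D\cap X_p$, and
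that $f_+^b-f_-^b$ map $D$ injectively into $D\cap X_q$. This amounts to one
disjointness rule, two injectivity rules and six containment rules. The quiver
of $A(\Sigma_0)$ has $20$ arrows.
\end{ex}

For the rest of this section $A=A(\Sigma)$.

\begin{lemma}
\label{shape}
We have $J^4=0$. The vertices of $\Gamma(A)$ are the arrows together with the
paths $\ell c_\rho$ and $r\ell$ for the containment rules $\rho$. All vertices
are recurrent except the $c_\rho$ and the $r\ell$.
\end{lemma}

\begin{proof}
A nonzero path does not contain two consecutive loops. So a nonzero path of
length $4$ would consist of an arrow in $P$, a loop at $2$, an arrow $c_\rho$ or
$d_F$, and $\e$. Each such path contains $d_F\e$, $\ell'c_\rho$ or
$\ell c_\rho\e$. Thus $J^4=0$.

From the list of relations we read off
\begin{align*}
\A_\e&=\{\e\}\cup\{d_F:F\in\F\}\cup\{\ell c_\rho:\rho
\text{ a containment rule}\},\\
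\A_{d_F}&=F,\qquad \A_{\ell c_\rho}=\{r,a,b\},\qquad \A_a=\A_b=\{a,b\},\\
\A_{c_\rho}&=\{p,\,q,\,\ell',\,r\ell\},
\end{align*}
and $\A_u=\emptyset$ if $o(u)=1$. There is a loop of $\Gamma(A)$ at $\e$. From it
one reaches every $d_F$ and every $\ell c_\rho$, and then $a$, $b$ and every
element of $P$. No edge ends at $c_\rho$, and an edge ending at $r\ell$ starts
at one of the $c_\rho$.
\end{proof}

For an $A$-module $M$ put $U=Me_1$ and $W=Me_2$. We say that $M$ \emph{carries}
a configuration $X$ if $X$ is a subspace of $W$ on which $a$ and $b$ are
injective, $W=X\oplus Xa\oplus Xb$, and each arrow $p\in P$ maps $U$
isomorphically onto
\begin{equation}
\label{lift}
\{\,x+f_p^a(x)a+f_p^b(x)b\ :\ x\in X_p\,\}.
\end{equation}
In that case there are evident identifications
\begin{equation}
\label{ident}
C_a=C_b=X,\qquad C_p=X_p,\qquad C_{r\ell}=X_r,\qquad C_{\ell c_\rho}=X/X_r .
\end{equation}

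\begin{lemma}
\label{compute}
Suppose $M$ carries $X$. For $p\neq q$ in $P$ and $\ell\in\{a,b\}$, let
$\delta:X_p\cap X_q\to X$ be the map $f_p^\ell-f_q^\ell$.
\begin{enumerate}
\item $T_u=0$ if $u$ is $a$, $b$, $\ell c_\rho$ or $d_{\{p,a,b\}}$, or if
$o(u)=1$.
\item If $F=\{p,q,a,b\}\in\F$, then $T_{d_F}\cong X_p\cap X_q$.
\item If $F=\{p,q,\ell'\}\in\F$, then $T_{d_F}\cong\ker\delta$.
\item If $\rho=(\ell;p,q;r)$ is a rule, then $T_{c_\rho}\cong\delta^{-1}(X_r)$.
\item $(Up+Uq+W\ell')\cap X\ell=(\im\delta)\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $C_p$, $C_a$, $C_b$ map isomorphically onto $Up$, $Xa$, $Xb$, and the
sum of these three subspaces is direct. This gives (1).

Now take $x\in C_p=X_p$, $y\in C_q=X_q$, $z\in C_\ell=X$ and $z'\in C_{\ell'}=X$.
The sum of their images in $W$ is
\[
(x+y)+\big(f_p^\ell(x)+f_q^\ell(y)+z\big)\ell
+\big(f_p^{\ell'}(x)+f_q^{\ell'}(y)+z'\big)\ell' .
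\]
It vanishes if and only if $x\in X_p\cap X_q$, $y=-x$, $z=-\delta(x)$ and
$z'=f_q^{\ell'}(x)-f_p^{\ell'}(x)$. Allowing all $z$ gives (2), requiring $z=0$
gives (3), and requiring $z\in X_r$ gives (4). The values of $z$ which occur
form the space $\im\delta$, which is (5).
\end{proof}

The next two propositions pass between modules and models.

\begin{prop}
\label{toModel}
If $\pd M<\infty$, then $M$ carries a model of $\Sigma$ and $\pd M\le2$. For any
model $X$ carried by $M$, we have $\pd M=2$ if and only if $X$ is nontrivial.
\end{prop}

\begin{proof}
By Proposition \ref{test}, $T_u=0$ for all recurrent $u$. Choose a complement
$X$ to $Wa+Wb$ in $W$. Since $T_a=0$, the map $(x,y)\mapsto xa+yb$ is injective
on $X\oplus X$. Its image is $Wa+Wb$, so $W=X\oplus Xa\oplus Xb$. Since
$T_{d_{\{p,a,b\}}}=0$, the arrow $p$ followed by the projection $W\to X$ is
injective on $U$. Call its image $X_p$. Then $Up$ has the form \eqref{lift} for
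unique linear maps $f_p^a$ and $f_p^b$, and $M$ carries the resulting
configuration.

All the $d_F$ are recurrent, so the disjointness and injectivity rules hold by
Lemma \ref{compute}(2) and (3). Let $\rho=(\ell;p,q;r)$ be a containment rule
and let $z\in\im\delta$. The arrow $c_\rho$ annihilates $Up+Uq+W\ell'$, so
$z\ell c_\rho=0$ by Lemma \ref{compute}(5). Since $T_\e=0$, multiplication by
$\ell c_\rho$ is injective on $C_{\ell c_\rho}=X/X_r$. Hence $z\in X_r$, and $X$
is a model.

A walk of length $1$ ends at a recurrent vertex or at some $r\ell$, and
$T_{r\ell}=0$. So $\pd M\le2$. Likewise, $\pd M\le1$ if and only if
$T_{c_\rho}=0$ for all $\rho$. For any model carried by $M$, Lemma
\ref{compute}(4) gives $T_{c_\rho}\cong X_p\cap X_q$, which proves the last
statement.
\end{proof}

\begin{prop}
\label{toModule}
If $\Sigma$ has a nontrivial model $X$, then $A$ has a module of projective
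dimension $2$. If $X$ is finite-dimensional, the module can be chosen
finite-dimensional.
\end{prop}

\begin{proof}
We first make the subspaces $X_p$ isomorphic to one another. Let $Y_p$ be a copy
of $X/X_p$. Replace $X$ by $X\oplus\bigoplus_pY_p$ and $X_p$ by $X_p\oplus Y_p$,
and extend $f_p^a$ and $f_p^b$ by zero on $Y_p$. The intersections $X_p\cap X_q$
for $p\ne q$ do not change, so we still have a nontrivial model. Now every $X_p$
is isomorphic to a single space $U$.

Let $W=X\oplus Xa\oplus Xb$ be the sum of three copies of $X$, with the action of
$a$ and $b$ indicated by the notation. Let each $p\in P$ act by an isomorphism
from $U$ onto the space \eqref{lift}. For $F\in\F$ let $N_F\subseteq W$ be the sum
of the images of the arrows in $F$, and for a containment rule $\rho$ let
\[
N_\rho=Up+Uq+W\ell'+X_r\ell .
\]
Define $Me_1=U$, $Me_2=W$ and
\[
Me_3=\bigoplus_{F}W/N_F\ \oplus\ \bigoplus_\rho W/N_\rho\ \oplus\
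\bigoplus_\rho W/(N_\rho+W\ell).
\]
The arrows $d_F$ and $c_\rho$ act as the quotient maps from $W$ to the summands
$W/N_F$ and $W/N_\rho$. The loop $\e$ acts as the quotient map
$W/N_\rho\to W/(N_\rho+W\ell)$ for each $\rho$, and as zero on the other
summands. Since $Ur\ell=X_r\ell$, all the relations of $A$ hold. So $M$ is an
$A$-module carrying $X$.

By Lemma \ref{compute}(1)--(3) and the rules, $T_u=0$ for every recurrent
$u\neq\e$. To see that $T_\e=0$, consider the three kinds of element of $\A_\e$.
The space $C_{d_F}=W/N_F$ maps isomorphically onto the summand $W/N_F$. The space
$C_\e$ is the quotient of $\bigoplus_\rho W/N_\rho$ by the subspaces
$W\ell c_\rho$, so $\e$ maps it isomorphically onto
$\bigoplus_\rho W/(N_\rho+W\ell)$. Finally, $C_{\ell c_\rho}=X/X_r$ maps to
$W/N_\rho$ by $x\mapsto x\ell$. By Lemma \ref{compute}(5) and the rule $\rho$,
\[
N_\rho\cap X\ell=(\im\delta)\ell+X_r\ell=X_r\ell ,
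\]
so this map is injective. These images lie in different summands of $Me_3$.
Hence $T_\e=0$, and $\pd M<\infty$ by Proposition \ref{test}. Proposition
\ref{toModel} now gives $\pd M=2$.
\end{proof}

\begin{thm}
\label{models}
For every system $\Sigma$ and every field $k$, both finitistic dimensions of
$A=A(\Sigma)$ lie in $\{1,2\}$. Moreover,
\begin{enumerate}
\item $\Findim A=2$ if and only if $\Sigma$ has a nontrivial model;
\item $\findim A=2$ if and only if $\Sigma$ has a finite-dimensional nontrivial
model.
\end{enumerate}
\end{thm}

\begin{proof}
The right ideal $c_\rho A$ has basis $c_\rho,c_\rho\e$, so it is isomorphic to
$e_3A$. It lies in $e_2J$, so $e_2A/c_\rho A$ has projective dimension $1$. The
remaining statements are Propositions \ref{toModel} and \ref{toModule}.
\end{proof}

\section{Finitely presented rings}
\label{rings}

The rules of a system involve intersections of subspaces but not sums. In this
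section we show that sums can nevertheless be prescribed in a direct limit, and
we deduce Theorem \ref{intro1}.

\begin{defn}
A \emph{subspace problem} $\Pi$ consists of a finite set $B$ with a distinguished
element $*$, a set $\cT$ of triples $(r;p,q)$ of elements of $B$, and a set of
pairs of distinct elements of $B$. A \emph{solution} is a $k$-vector space $V$
with subspaces $H_r$ for $r\in B$, such that $H_*=V$, $H_r\subseteq H_p+H_q$ for
each triple $(r;p,q)$, and $H_p\cap H_q=0$ for each pair $(p,q)$. The solution is
\emph{nonzero} if $V\neq0$.
\end{defn}

We allow $p=q$ in a triple, so inclusions $H_r\subseteq H_p$ can be prescribed as
well.

\begin{const}
\label{sigmaPi}
Given $\Pi$, let $P=B\sqcup\cT\sqcup\{+,-\}$. We abbreviate $f_i=f_i^a$,
$g_i=f_i^b$ and $D=X_+\cap X_-$. The system $\Sigma(\Pi)$ imposes the following
conditions, in which $\pm$ ranges over both signs.
\begin{enumerate}[(i)]
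\item $f_+-f_-$ maps $D$ injectively into $D\cap X_*$.
\item For $i\in B\sqcup\cT$, the map $g_i-g_\pm$ sends $X_i\cap X_\pm$
injectively into $D$.
\item For $r\in B$, the map $f_r-f_\pm$ sends $X_r\cap X_\pm$ into $X_r$, and
into $X_j$ for every triple $j$ with first entry $r$.
\item For $j=(r;p,q)\in\cT$, the map $f_j-f_-$ sends $X_j\cap X_-$ into
$D\cap X_p$, and the map $f_+-f_j$ sends $X_j\cap X_+$ into $D\cap X_q$.
\item $X_p\cap X_q=0$ for each pair $(p,q)$ of $\Pi$.
\end{enumerate}
Each condition is a finite set of rules, since mapping into an intersection
means mapping into each of its terms.
\end{const}

\begin{prop}
\label{limit}
The system $\Sigma(\Pi)$ has a nontrivial model if and only if $\Pi$ has a
nonzero solution. For each integer $N$, it has a nontrivial model of dimension at
most $N$ if and only if $\Pi$ has a nonzero solution of dimension at most $N$.
\end{prop}

\begin{proof}
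Let $V$ be a nonzero solution. Put $X=X_+=X_-=V$ and $X_r=H_r$ for $r\in B$. For
$j=(r;p,q)\in\cT$ put $X_j=H_r$. Since $H_r\subseteq H_p+H_q$, we can choose a
linear map $f_j:H_r\to H_p$ with $x-f_j(x)\in H_q$ for all $x\in H_r$. Let $f_+$
be the identity, and let $f_-$ and the $f_r$ be zero. Let $g_+=g_-=0$, and let
all other $g_i$ be the inclusions. Conditions (i)--(v) hold, and the model is
nontrivial because $D=V$.

Conversely, let $X$ be a nontrivial model. Every containment rule has domain $D$
or some $X_i\cap X_\pm$, and the latter spaces embed in $D$ by (ii). Hence
$D\ne0$. Put $D_i=D\cap X_i$. By (i), $\sigma=f_+-f_-$ is an injective
endomorphism of $D$ with $\sigma(D)\subseteq D_*$. For $i\in B\sqcup\cT$ and
$x\in D_i$ we have
\[
\sigma(x)=(f_i-f_-)(x)+(f_+-f_i)(x).
\]
Together with (iii) and (iv), this shows that $\sigma(D_r)\subseteq D_r$ for all
$r\in B$, and that
\begin{equation}
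\label{steps}
\sigma(D_r)\subseteq D_j,\qquad \sigma(D_j)\subseteq D_p+D_q
\qquad\text{for } j=(r;p,q)\in\cT .
\end{equation}

Let $V$ be the direct limit of
$D\xrightarrow{\sigma}D\xrightarrow{\sigma}\cdots$, and for $r\in B$ let
$H_r\subseteq V$ be the direct limit of the subspaces $D_r$. As $\sigma$ is
injective, $V\ne0$, and $V\cong D$ if $D$ is finite-dimensional. We have $H_*=V$
because $\sigma(D)\subseteq D_*$. For a triple $(r;p,q)$, \eqref{steps} gives
$\sigma^2(D_r)\subseteq D_p+D_q$, so $H_r\subseteq H_p+H_q$. For a pair $(p,q)$,
an element of $H_p\cap H_q$ is represented at a sufficiently late stage by an
element of $D_p\cap D_q$, which is zero by (v). So $V$ is a solution.
\end{proof}

By a \emph{finitely presented ring} we mean the quotient of a free associative
unital ring on finitely many generators by a finitely generated ideal. The next
lemma is the von Staudt construction, in the form we need.

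\begin{lemma}
\label{staudt}
From a finite presentation of a ring $S$ one can effectively construct a subspace
problem $\Pi(S)$ such that, over any field $k$, a vector space underlies a
solution of $\Pi(S)$ if and only if it is isomorphic to $E^3$ for some right
$(S\tensor k)$-module $E$.
\end{lemma}

\begin{proof}
Add generators for $0$, $1$ and $-1$, and for the partial products and partial
sums which occur in the relations. We obtain a presentation with a finite
generating set $Y$, in which two generators are declared to be $0$ and $1$, and
every other relation has the form
\[
z=w+xy\qquad(w,x,y,z\in Y).
\]
We include the relations $x=0+x\cdot1$ and $x=0+1\cdot x$ for all $x\in Y$.

The subspaces in $\Pi(S)$ are the whole space $V$, subspaces $E_1,E_2,E_3,L$, a
subspace $[x]_{ij}$ for each $x\in Y$ and $ij\in\{12,13,23\}$, and a subspace
$R_\tau$ for each relation $\tau$ of the form above. The conditions are as
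follows.
\begin{enumerate}[(a)]
\item $V\subseteq E_1+L$, \ $L\subseteq E_2+E_3$, \ $E_2\subseteq L$, \
$E_3\subseteq L$, \ $E_1\cap L=0$, \ $E_2\cap E_3=0$.
\item $[x]_{ij}\subseteq E_i+E_j$, \ $E_i\subseteq[x]_{ij}+E_j$, \
$[x]_{ij}\cap E_j=0$.
\item $[0]_{13}\subseteq E_1$, and for $ij\in\{12,23\}$, \
$E_j\subseteq[1]_{ij}+E_i$ and $[1]_{ij}\cap E_i=0$.
\item If $\tau$ is the relation $z=w+xy$, then $E_1\subseteq R_\tau+L$ and
\[
R_\tau\subseteq[x]_{12}+E_3,\qquad R_\tau\subseteq[z]_{13}+E_2,\qquad
R_\tau\subseteq[w]_{13}+[y]_{23}.
\]
\end{enumerate}

Given a module $E$, let $V=E^3$ with coordinate subspaces $E_1,E_2,E_3$, and let
$L=E_2+E_3$. Let $[x]_{ij}\subseteq E_i\oplus E_j$ be the graph of multiplication
by $x$, and let $R_\tau=\{(v,vx,vz):v\in E\}$. This is a solution.

Conversely, consider any solution, and write linear maps on the right. By (a),
$V=E_1\oplus E_2\oplus E_3$ and $L=E_2\oplus E_3$. By (b),
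$[x]_{ij}=\{v+vx_{ij}:v\in E_i\}$ for a unique linear map $x_{ij}:E_i\to E_j$. By
(c), $0_{13}$ is zero, and $1_{12}$ and $1_{23}$ are bijective. Use these
bijections to identify all three $E_i$ with $E=E_1$, so that $1_{12}$ and
$1_{23}$ become the identity.

Let $\tau$ be the relation $z=w+xy$ and let $v\in E_1$. By (d), $R_\tau$ contains
an element $v+v_2+v_3$ with $v_i\in E_i$, and
\[
v_2=vx_{12},\qquad v_3=vz_{13},\qquad v_3=vw_{13}+v_2y_{23}.
\]
Thus $z_{13}=w_{13}+x_{12}y_{23}$. The relations $x=0+x\cdot1$ and $x=0+1\cdot x$
now give $x_{12}=x_{13}=x_{23}$. Letting $x$ act by this map makes $E$ a right
$(S\tensor k)$-module.
\end{proof}

Let $A_S$ denote the algebra $A(\Sigma(\Pi(S)))$. Its quiver and relations are
computed from the chosen presentation of $S$, and do not depend on $k$.

\begin{thm}
\label{universal}
Let $S$ be a finitely presented ring and $k$ a field. The monomial $k$-algebra
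$A_S$ has three simple modules, relations of lengths $2$ and $3$, and $J^4=0$.
Both of its finitistic dimensions lie in $\{1,2\}$, and
\begin{enumerate}
\item $\Findim A_S=2$ if and only if $S\tensor k\ne0$;
\item $\findim A_S=2$ if and only if $S\tensor k$ has a nonzero
finite-dimensional module.
\end{enumerate}
\end{thm}

\begin{proof}
A ring is nonzero exactly when it has a nonzero module. So the theorem follows
from Lemma \ref{shape}, Theorem \ref{models}, Proposition \ref{limit} and Lemma
\ref{staudt}.
\end{proof}

\begin{rmk}
\label{higher}
The values $1,2$ can be replaced by $n,n+1$ for any $n\ge2$, at the cost of $n-1$
further vertices. Attach a path of new arrows $h_1,\ldots,h_{n-1}$ starting at
the vertex $3$, and declare every path of length $2$ whose second arrow is some
$h_i$ to be zero. The graph acquires the edges $h_{n-1}\to\cdots\to h_1$ and edges
from $h_1$ to the arrows ending at $3$. The recurrent vertices do not change, and
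for an old vertex $u$ the space $T_u(M)$ depends only on the restriction of $M$
to the old quiver. The longest walk ending at $c_\rho$ now has length $n-1$, and
walks ending at any $h_i$ are shorter. By Proposition \ref{test}, a finite
projective dimension is at most $n+1$, with equality exactly when some
$T_{c_\rho}$ is nonzero. The module $e_2A/c_\rho A$ has successive syzygies
$c_\rho A,h_1A,\ldots,h_{n-1}A$, and so has projective dimension $n$.
\end{rmk}

\section{Undecidability}
\label{undecidability}

We apply Theorem \ref{universal} to rings built from groups. This gives a single
family of quivers with relations which works over all fields. We use four results
from group theory.
\begin{itemize}
\item (Adian--Rabin \cite{Rabin}) No algorithm decides from a finite presentation
whether a group is trivial.
\item (Bridson--Wilton \cite{BW}) No algorithm decides from a finite presentation
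whether a group has a nontrivial finite quotient.
\item (Mal'cev \cite{Malcev}) A finitely generated subgroup of $GL_n(k)$ is
residually finite, for every field $k$.
\item (Higman \cite{Higman}) There is an infinite finitely presented group with no
nontrivial finite quotient.
\end{itemize}

Let $G$ be a finitely presented group with generators
$\gamma_1,\ldots,\gamma_m$. Let $S(G)$ be the finitely presented ring obtained
from $\Z G$ by adjoining noncommuting generators $u_i,v_i,u_i',v_i'$ for
$1\le i\le m$, subject to
\begin{equation}
\label{nontriv}
\sum_{i=1}^m\big(u_i(\gamma_i-1)v_i+u_i'(\gamma_i-1)v_i'\big)=1 .
\end{equation}

\begin{lemma}
\label{groups}
Let $k$ be a field. Then $S(G)\tensor k\neq0$ if and only if $G$ is nontrivial,
and $S(G)\tensor k$ has a nonzero finite-dimensional module if and only if $G$ has
a nontrivial finite quotient.
\end{lemma}

\begin{proof}
By \eqref{nontriv}, $G$ acts nontrivially on every nonzero module. If the module
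is finite-dimensional, Mal'cev's theorem then provides a nontrivial finite
quotient of $G$.

Conversely, let $\bar G$ be a nontrivial quotient of $G$, finite or not. It
suffices to extend the action of $G$ on $E=k\bar G$ to $S(G)$. Choose $i$ so that
$\gamma_i$ has order $d\ge2$ in $\bar G$, where $d$ may be infinite. Every orbit
of $\gamma_i$ on $\bar G$ has $d$ elements. On the span of an orbit,
$\gamma_i-1$ has rank $d-1$ if $d$ is finite, and is injective otherwise. Hence
$\dim E\le2\rank(\gamma_i-1)$. So the identity of $E$ is the sum of two
projections of rank at most $\rank(\gamma_i-1)$, and each of them factors through
$\gamma_i-1$. Let $u_i,v_i,u_i',v_i'$ act by the maps in these factorizations, and
let the other new generators act by zero. Then \eqref{nontriv} holds.
\end{proof}

\begin{thm}
\label{undecidable}
Fix a field $k$. None of the three conditions $\Findim A=2$, $\findim A=2$ and
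$\findim A=\Findim A$ is decidable from the quiver and relations of $A$, even
among the monomial $k$-algebras of the form $A_S$.
\end{thm}

\begin{proof}The quiver and relations of $A=A_{S(G)}$ are computable from a presentation of
$G$. By Theorem \ref{universal} and Lemma \ref{groups}, $\Findim A=2$ if and only
if $G$ is nontrivial, and $\findim A=2$ if and only if $G$ has a nontrivial finite
quotient. The first two conditions are therefore undecidable, by the theorems of
Adian--Rabin and Bridson--Wilton.

For the third, let $G_0$ be Higman's group and take $A=A_{S(G\times G_0)}$. Then
$\Findim A=2$ for every $G$. The groups $G\times G_0$ and $G$ have the same finite
quotients, so $\findim A=\Findim A$ if and only if $G$ has a nontrivial finite
quotient.
\end{proof}

The little finitistic dimension of a monomial algebra is attained on some
finite-dimensional module. The size of that module cannot be predicted.

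\begin{cor}
Fix a field $k$. There is no computable function $\beta$ such that every monomial
$k$-algebra $A$ has a module $M$ with $\pd M=\findim A$ and
$\dim M\le\beta(\dim A)$.
\end{cor}

\begin{proof}
Suppose $\beta$ exists. Given $G$, put $A=A_{S(G)}$ and $N=\beta(\dim A)$. If $G$
has a nontrivial finite quotient, then $A$ has a module of projective dimension
$2$ and dimension at most $N$. By Propositions \ref{toModel} and \ref{limit} and
Lemma \ref{staudt}, $S(G)\tensor k$ has a nonzero module of dimension at most
$N$. So does $S(G)\tensor\bar k$, where $\bar k$ is an algebraic closure of $k$.
Conversely, such a module over $\bar k$ yields a nontrivial finite quotient, by
Lemma \ref{groups}.

The existence of this module amounts to the solvability in $\bar k$ of one of $N$
explicit systems of polynomial equations with integer coefficients. That is
decidable by elimination, contradicting the theorem of Bridson and Wilton.
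\end{proof}

\section{Two decidable cases}
\label{decidable}

Here we verify that cubic relations and nonzero paths of length $3$ are both
necessary in Theorem \ref{undecidable}. We make no claim of novelty for this
section. Equality of the two dimensions for monomial algebras with $J^3=0$ is due
to Huisgen-Zimmermann (see \cite{Tale}), and the quadratic case should be compared
with \cite{Predict} and with the upper bound in \cite[Theorem 5.14]{Bouhada}.

Let $A$ be a monomial algebra, and let $F$ be a nonempty set of nonzero paths of
positive length which end at the same vertex. Put
\[
M_F=\Big(\bigoplus_{p\in F}e_{o(p)}A\Big)\Big/\ (p)_{p\in F}\,A .
\]
The first syzygy of $M_F$ is nonzero. The second syzygy $\Omega^2M_F$ is the
direct sum of the right ideals $qA$, where $q$ runs over the paths with $Fq=0$ no
proper initial subpath of which has this property. The left-right mirror image of
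\eqref{syz} then computes $\pd M_F$ from walks in a finite graph. In particular,
$\pd M_F$ is computable and independent of $k$.

\begin{prop}
\label{easy}
Suppose $I$ is generated by paths of length $2$, or $J^3=0$. If $M$ is any module
with $0<\pd M<\infty$, then $\pd M=\pd M_F$ for some $F$. Consequently
$\findim A=\Findim A$, and this number is computable and independent of $k$.
\end{prop}

\begin{proof}
Suppose first that the relations have length $2$. Then the vertices of $\Gamma(A)$
are the arrows, and every walk is anchored. The syzygy of $\beta A$ is the direct
sum of the $\gamma A$ over the edges $\gamma\to\beta$. So $\pd\beta A$ is the
supremum of the lengths of the walks ending at $\beta$. If $F$ is a set of arrows,
then $\Omega^2M_F$ is the direct sum of the $\beta A$ with $F\subseteq\A_\beta$.

Let $\pd M=n\ge2$. By Proposition \ref{test}, some walk of length $n-2$ ends at an
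arrow $u$ with $T_u(M)\ne0$. Take $F=\A_u$. If $F\subseteq\A_\beta$, then
$T_\beta(M)$ contains $T_u(M)$, so $\pd\beta A\le n-2$ by Proposition \ref{test}
again. Equality holds for $\beta=u$, and therefore $\pd M_F=n$.

If $\pd M=1$, then $\Tor_1^A(M,A/J)\neq0$. So there is a vertex $i$ for which
$\bigoplus_{\alpha\in F}C_\alpha(M)\to Me_i$ is not injective, where $F$ is the
set of all arrows ending at $i$. Every $T_\beta(M)$ is zero, so no $\A_\beta$
contains $F$. Thus $\pd M_F=1$.

Now suppose $J^3=0$. Let $\phi:P_1\to P_0$ be a minimal projective presentation of
$M$, and write $P_1=\bigoplus_iV_i\tensor e_iA$ and
$P_0=\bigoplus_iV_i'\tensor e_iA$. For an arrow $\beta$ let
$K_\beta=\{z\in V_{o(\beta)}:\phi(z)\beta=0\}$. We have
$P_1J^2\subseteq\ker\phi\subseteq P_1J$, and $\phi(z)\beta$ involves only paths
ending in $\beta$. It follows that
\[
\Omega^2M\cong\bigoplus_\beta\Big(K_\beta\tensor\beta A\ \oplus\
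(V_{o(\beta)}/K_\beta)\tensor\beta J\Big).
\]
For $0\ne z\in V_i$, write $\phi(z)=\sum_py_p\tensor p$ and let
$F(z)=\{p:y_p\neq0\}$. If $o(\beta)=i$, then $F(z)\beta=0$ exactly when
$z\in K_\beta$. So $\Omega^2M_{F(z)}$ is the direct sum, over these arrows
$\beta$, of $\beta A$ when $z\in K_\beta$ and of $\beta J$ when $z\notin K_\beta$.
As $i$ and $z$ vary, we obtain exactly the modules $\beta A$ and $\beta J$ which
occur in $\Omega^2M$. Hence $\pd M$ is the largest of the numbers
$\pd M_{F(z)}$.

The final assertion follows because there are only finitely many sets $F$, and
each $M_F$ is finite-dimensional.
\end{proof}

\section{Examples}
\label{examples}

Theorem \ref{models} can be used directly, without passing through a ring.

\begin{ex}
Consider the system $\Sigma_0$ of Example \ref{small}. In any model, $D$ contains
two subspaces isomorphic to $D$ whose intersection is zero. So no
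finite-dimensional model is nontrivial. On the other hand, let
$X=X_+=X_-=X_p\oplus X_q$, where $X_p$ and $X_q$ have countably infinite
dimension. Choose isomorphisms $f_+^a:X\to X_p$ and $f_+^b:X\to X_q$, and let all
other maps be zero. This is a nontrivial model. Thus, over every field,
$A(\Sigma_0)$ is a monomial algebra with three vertices and $20$ arrows satisfying
\[
\findim A(\Sigma_0)=1,\qquad \Findim A(\Sigma_0)=2 .
\]
\end{ex}

The graph $\Gamma(A)$, and with it the global dimension of $A$, is the same over
every field. The last two examples show that the finitistic dimensions behave
differently.

\begin{ex}
\label{exChar}
Let $m\ge2$. For $S=\Z/m\Z$, the ring $S\tensor k$ is $k$ if $m=0$ in $k$, and is
zero otherwise. So both finitistic dimensions of $A_S$ equal $2$ in the
characteristics dividing $m$, and both equal $1$ in all other characteristics. For
$S=\Z[1/m]$ the two values are interchanged.
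\end{ex}

\begin{ex}
\label{exWeyl}
Let $S=\Z\langle x,y\rangle/(xy-yx-1)$, so that $S\tensor k$ is the first Weyl
algebra. It is nonzero for every $k$, and hence $\Findim A_S=2$. In characteristic
zero, taking traces shows that it has no nonzero finite-dimensional module. In
characteristic $p>0$ it acts on $k[t]/(t^p)$. Therefore
\[
\findim A_S=\begin{cases}1&\text{if }\operatorname{char}k=0,\\
2&\text{if }\operatorname{char}k>0,\end{cases}
\]
and the two finitistic dimensions agree precisely in positive characteristic.
\end{ex}

\end{document}
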